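\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\snorm}[1]{\lVert #1\rVert}
\newcommand{\Res}{\mathrm{res}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\odd}[1]{\mathbf{1}\{#1\text{ odd}\}}

\title{A Short Proof of the Online Steinitz Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

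\begin{document}
\maketitle

\begin{abstract}
\noindent In the online Steinitz problem of Russo and Wei (2026), $T$
vectors from the unit ball of $\R^d$ that sum to zero are revealed one by
one. Each must be given its final place in an array on arrival, and all
prefix sums of the array should be small. Their main theorem turns online
vector-balancing algorithms into algorithms for this problem. It has a
worst-case part, valid in any norm, and a subgaussian part, which yields
prefix discrepancy $O(\log T+\sqrt{d\log T})$ in time $O(dT\log T)$. We
give a short proof of both parts, for the same algorithm and with explicit
constants. The observation behind it is that the subgaussian part follows
from the worst-case inequality, applied in one direction at a time. No
cancellation between the levels of the recursion is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By the Steinitz lemma \cite{Ste13,GS80}, vectors
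$v_1,\ldots,v_T\in\R^d$ of norm at most one and with sum zero can be
rearranged so that no prefix sum has norm more than $d$. Russo and Wei
\cite{RW26} recently posed the \emph{online Steinitz problem}, in which the
rearrangement is built while the vectors are being revealed. The algorithm
knows $T$, and on seeing $v_t$ it must put it in one of the free positions
of an array of length $T$, where it stays. If position $j$ ends up holding
$v_{\pi(j)}$, the cost is the \emph{prefix discrepancy}
$\max_k\norm{\sum_{j\le k}v_{\pi(j)}}$. An \emph{oblivious} adversary fixes
the input beforehand, whereas an \emph{adaptive} one may react to earlier
placements.

The main theorem of \cite{RW26} reduces this problem to online vector
balancing, where one only has to choose a sign for each arriving vector.
The algorithm sends vectors down a binary tree whose leaves are the
positions, and a signing algorithm at each node chooses between left and
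right. The error of a prefix is then accumulated along a path in the tree.
Adding up the norms of the errors on this path proves the first part of
the theorem, but for the best randomized signers it gives no better than
$\sqrt d\log T$. To reach $\log T+\sqrt{d\log T}$, Russo and Wei develop a
second analysis, which tracks the cancellation among the errors on the
path.

\medskip
\noindent\textbf{Question.} \emph{Is this second analysis necessary, or
does the triangle inequality already give the sharp bound?}

\subsection{Our results}
\label{sec:results}

We show that the triangle inequality suffices if it is applied after
projecting onto a line.

\paragraph{A short proof of the reduction.}
In Section~\ref{sec:reduction} we prove both parts of
\cite[Theorem~2.1]{RW26}, restated as Theorem~\ref{thm:main}. The
worst-case inequality holds for any seminorm, and in particular for
$x\mapsto|\ip zx|$. It bounds all prefixes in the direction $z$ at once by
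the weight of the heaviest path in the tree, where each node has a
nonnegative subgaussian weight. One induction bounds the exponential
moment of this quantity, and averaging over a Gaussian direction finishes
the proof. The argument is self-contained.

\paragraph{Consequences.}
In Section~\ref{sec:applications} we recover the randomized bound
\[
 O\Bigl(\log T+\sqrt{\bigl(d+\log(1/\delta)\bigr)\log T}\Bigr),
\]
valid with probability $1-\delta$ against an oblivious adversary and
attained in time $O(dT\log T)$. Two refinements in \cite{RW26}, the sharper
dependence on $d$ and the coordinatewise bound, rest on the lemmas of the
second analysis, so we check that they also follow from ours. The lower
bounds of \cite{RW26} and its special deterministic rule for $d=1$ are
separate results, which we do not revisit.

\subsection{Related work}
\label{sec:related}

\paragraph{The original proof.}
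The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in \cite{RW26}. The algorithm and the statements proved here are due to
Russo and Wei, as are the ideas of expanding a prefix along a path,
counting the overridden signs, and conditioning on the randomness higher
up in the tree. Section~\ref{sec:remarks} compares the two proofs.

\paragraph{Signing and rearrangement.}
Offline, Chobanyan \cite{Cho94} showed how to pass from good signings to
good orderings; see \cite{BN26} for an account. Online, Alweiss, Liu and
Sawhney \cite{ALS21} kept signed sums subgaussian at a scale that is the
square root of a logarithm. Kulkarni, Reis and Rothvoss \cite{KRR24} made
the scale constant, and Aden-Ali \cite{Ade26} did so in linear time.
Repeated halving by an online signer also underlies the kernel thinning of
Dwivedi and Mackey \cite{DM21}.

\paragraph{Probabilistic tools.}
Both devices that we use are standard. Replacing a maximum over paths by a
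sum of exponentials is the first-moment bound for branching random walks,
as in Kingman \cite{Kin75} and Biggins \cite{Big76}. Integrating a moment
generating function against a Gaussian is the way Hsu, Kakade and Zhang
\cite{HKZ12} bound the norm of a subgaussian vector.

\section{The reduction from signing to ordering}
\label{sec:reduction}

We recall the algorithm of \cite{RW26} and state its guarantee. We then
prove an inequality that holds in every run, and deduce both parts of the
guarantee from it. Logarithms are natural unless a base is shown.

\subsection{The algorithm}

\paragraph{Residuals.}
The inputs need not sum to zero. For the final array and $0\le k\le T$, let
\[
 \gamma(k):=\sum_{j=1}^k v_{\pi(j)},\qquad
 \Res_k:=\gamma(k)-\frac kT\,\gamma(T),\qquad
 \Res_{\max}:=\max_{0\le k\le T}\norm{\Res_k}.
\]
On a zero-sum input, $\Res_{\max}$ is the prefix discrepancy.

\paragraph{The tree.}
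Each node $u$ owns an interval $I_u$ of positions and has \emph{capacity}
$m_u:=|I_u|$. The root owns $\{1,\ldots,T\}$. If $m_u\ge2$, the first
$\lceil m_u/2\rceil$ positions of $I_u$ go to the left child and the rest
to the right child. The height is $h:=\lceil\log_2T\rceil$. A node is
\emph{full} once it has received $m_u$ vectors.

Every internal node has its own \emph{signer}, an online rule that proposes
a sign for each vector reaching the node. A signer sees only what has
happened at its own node and its own random tape. The tapes are independent
of one another and of the input.

\begin{algorithm}[ht]
\caption{Tree routing \cite{RW26}}
\label{alg:routing}
\begin{algorithmic}[1]
\For{$t=1,\ldots,T$}
 \State Set $u\gets\rt$.
 \While{$u$ is internal}
  \State Pass $v_t$ to the signer of $u$, which proposes $+1$ (left) or
         $-1$ (right).
  \State Move $u$ to the proposed child, or to its sibling if the proposed
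         child is full.
 \EndWhile
 \State Put $v_t$ in the position owned by the leaf $u$.
\EndFor
\end{algorithmic}
\end{algorithm}

A node that is not full has a child that is not full. Hence every vector
reaches a free position, and in the end each node $u$ has received exactly
$m_u$ vectors. If these are $x_1,\ldots,x_{m_u}$ and the \emph{proposed}
signs are $\eps_1,\ldots,\eps_{m_u}$, we write
\[
 S_u:=\sum_i\eps_ix_i,\qquad q_u:=\sum_i\eps_i.
\]

\subsection{The guarantee}

The \emph{span} of a node with $I_u=\{a+1,\ldots,b\}$ is the real interval
$[a,b]$. For an integer $k$, let $P(k)$ be the set of nodes whose span
contains $k$ in its interior. It is a path of at most $h$ internal nodes
descending from the root, and it is empty for $k=0$ and $k=T$.

\paragraph{Subgaussian signers.}
For Euclidean inputs, each vector $x_i$ is handed to the signer as
$(x_i,1)/\sqrt2$, which lies in the unit ball of $\R^{d+1}$. We say that the
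signer has \emph{scale} $\Sigma$ if, for every fixed stream
$y_1,\ldots,y_{m_u}$ in that ball,
\begin{equation}
 \E\exp\Bigl\langle\theta,\sum_i\eps_iy_i\Bigr\rangle
 \le2\exp\bigl(\Sigma^2\norm\theta^2/2\bigr)
 \qquad\text{for all }\theta\in\R^{d+1}.
 \label{eq:scale}
\end{equation}
Russo and Wei assume this inequality without the factor $2$, so every
signer allowed by them is allowed here.

\begin{theorem}[Russo--Wei reduction]
\label{thm:main}
Algorithm~\ref{alg:routing} places each vector on arrival, without knowing
the sum of the input, and has the following guarantees.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{Bounded signed sums.}
Let $\snorm{v_t}\le1$ for all $t$, in an arbitrary norm. Given functions
$V$ and $W$, call an internal node \emph{good} if $\snorm{S_u}\le V(m_u)$
and $|q_u|\le W(m_u)$. In any run in which all internal nodes are good,
\begin{equation}
 \snorm{\Res_k}\le\sum_{u\in P(k)}
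 \left(\frac{V(m_u)+W(m_u)}2+\odd{m_u}\right)
 \qquad\text{for all }k.
 \label{eq:part-one}
\end{equation}
If the signers meet these two bounds on every stream, then
\eqref{eq:part-one} holds against adaptive adversaries. If they meet both
with probability at least $1-p(m)$ on every fixed stream of length $m$,
then \eqref{eq:part-one} holds for every oblivious input with probability
at least $1-\sum_up(m_u)$.

\item \textbf{Subgaussian signed sums.}
Let $\norm{v_t}\le1$ for all $t$, and let all signers have scale
$\Sigma\ge1$. For every oblivious input and every $0<\delta<1$, with
probability at least $1-\delta$,
\begin{equation}
 \Res_{\max}\le\Sigma\sqrt{8h\bigl(4h+d+\log(1/\delta)\bigr)}.
 \label{eq:part-two}
\end{equation}
In particular,
$\Res_{\max}\le C\Sigma\bigl(\log T+\sqrt{(d+\log(1/\delta))\log T}\bigr)$
for an absolute constant $C$.
\end{enumerate}
\end{theorem}

\subsection{From node weights to prefixes}

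Given a seminorm $\snorm\cdot$, define the \emph{weight} of an internal
node by
\[
 w_u:=\frac{\snorm{S_u}+|q_u|}2+\odd{m_u}.
\]

\begin{lemma}[path bound]
\label{lem:path}
Let $\snorm\cdot$ be a seminorm with $\snorm{v_t}\le1$ for all $t$. In
every run and for every $k$,
\[
 \snorm{\Res_k}\le\sum_{u\in P(k)}w_u.
\]
\end{lemma}

\begin{proof}
The \emph{chord} of a node $u$ is the affine function $c_u$ that agrees
with $\gamma$ at both ends of the span of $u$. Thus
$\Res_k=\gamma(k)-c_\rt(k)$. Start at the root and, as long as the current
node is in $P(k)$, move to a child whose span contains $k$. The last node
reached has $k$ as an end of its span, so its chord takes the value
$\gamma(k)$ there. By the triangle inequality, it is enough to show that
$\snorm{c_{u'}-c_u}\le w_u$ on the span of each child $u'$ of $u$.

Let $u$ receive $x_1,\ldots,x_m$, with sum $X$. Let $A$ be the set of
indices proposed for the left child, and $L$ the set of indices actually
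sent there. The affine function $c_{u'}-c_u$ vanishes at the end that $u'$
shares with $u$. At the other end of the span of $u'$ it equals
\[
 \Delta:=\sum_{i\in L}x_i-\frac{|L|}mX,
\]
so it remains to prove $\snorm\Delta\le w_u$.

An index in $A\setminus L$ finds the left child full, and an index in
$L\setminus A$ finds the right child full. No vector finds both children
full, so one of $A$ and $L$ contains the other. Put
$r:=|L|-m/2=\frac12\odd m$. Since $\sum_{i\in A}x_i=(X+S_u)/2$, we have
\[
 \Delta=\frac{S_u}2
 +\Bigl(\sum_{i\in L}x_i-\sum_{i\in A}x_i\Bigr)-r\,\frac Xm.
\]
As $|A|=(m+q_u)/2$ and the two sets are nested, the bracket consists of
$|r-q_u/2|$ terms $\pm x_i$. Hence
$\snorm\Delta\le\frac12\snorm{S_u}+\frac12|q_u|+2r=w_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Lemma~\ref{lem:path} gives \eqref{eq:part-one} in every run in which all
internal nodes are good, however the input was chosen. For an oblivious
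input, the stream reaching $u$ is determined by the tapes strictly above
$u$, and so is independent of the tape of $u$. Hence $u$ fails to be good
with probability at most $p(m_u)$, and a union bound applies.
\end{proof}

\subsection{The heaviest path}

For part~(ii), fix an input in the Euclidean unit ball and a unit vector
$z\in\R^d$, and compute the weights with the seminorm $|\ip z\cdot|$. Let
$M_j$ be the largest total weight of a path of at most $j$ internal nodes
descending from the root. Lemma~\ref{lem:path} says that
\begin{equation}
 |\ip z{\Res_k}|\le M_j\qquad\text{whenever }|P(k)|\le j.
 \label{eq:direction}
\end{equation}
For $j=h$, this covers every $k$.

\begin{lemma}[heaviest path]
\label{lem:heaviest}
If the signers at depths $0,\ldots,j-1$ have scale $\Sigma\ge1$, then for
all $\lambda\ge0$,
\[
 \E e^{\lambda M_j}\le B^j,\qquad\text{where }B:=27e^{\Sigma^2\lambda^2}.
\]
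\end{lemma}

\begin{proof}
We use induction on $j$, for all $T$ and all inputs simultaneously. If
$j=0$ or $T=1$, then $M_j=0$. Otherwise let $w,S,q$ be the quantities at
the root. The signed sum formed by its signer is $Z=(S,q)/\sqrt2$, and
\[
 w\le1+\frac{|\ip zS|+|q|}2=1+\max_y\ip yZ,
\]
where $y$ ranges over the four unit vectors $(\pm z,\pm1)/\sqrt2$. Bound a
maximum of four exponentials by their sum and apply \eqref{eq:scale}. Since
$\lambda\le(1+\Sigma^2\lambda^2)/2$, this gives
\[
 \E e^{\lambda w}\le8e^{\lambda+\Sigma^2\lambda^2/2}
 \le8\sqrt e\,e^{\Sigma^2\lambda^2}\le B/2.
\]
Now condition on the tape of the root. This fixes $w$ and the streams sent
to the two children, so each subtree runs Algorithm~\ref{alg:routing} on a
fixed input with fresh tapes. Let $M'$ and $M''$ be the values of $M_{j-1}$
in the two subtrees. Then $M_j=w+\max\{M',M''\}$, and the induction
hypothesis yields
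\[
 \E e^{\lambda M_j}
 \le\E\bigl[e^{\lambda w}\bigl(e^{\lambda M'}+e^{\lambda M''}\bigr)\bigr]
 \le2B^{j-1}\,\E e^{\lambda w}\le B^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
All residuals vanish when $T=1$, so let $h\ge1$. Writing
$\theta=\lambda z$, we obtain from \eqref{eq:direction} and
Lemma~\ref{lem:heaviest} that
\begin{equation}
 \E\max_ke^{\ip\theta{\Res_k}}\le27^he^{h\Sigma^2\norm\theta^2}
 \qquad\text{for all }\theta\in\R^d.
 \label{eq:all-directions}
\end{equation}
Substitute $\theta=g/(2\Sigma\sqrt h)$, where $g$ is a standard Gaussian
vector in $\R^d$ independent of the algorithm, and average over $g$. On the
left, exchange the two expectations, keep only a longest residual, and use
$\E_ge^{\ip gx}=e^{\norm x^2/2}$. On the right, use
$\E_ge^{\norm g^2/4}=2^{d/2}$. The result is
\[
 \E\exp\Bigl(\frac{\Res_{\max}^2}{8\Sigma^2h}\Bigr)
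 \le27^h\,2^{d/2}\le e^{4h+d},
\]
and Markov's inequality gives \eqref{eq:part-two}.
\end{proof}

\subsection{Remarks on the proof}
\label{sec:remarks}

\paragraph{Why the triangle inequality is enough.}
In a fixed direction, taking absolute values at every node shifts the sum
along a path by $O(\Sigma h)$, but its fluctuations stay at scale
$\Sigma\sqrt h$. The shift is affordable because the target bound contains
$\Sigma\log T$ anyway. When we pass from one direction to all of them, only
the fluctuations are multiplied by $\sqrt d$.

\paragraph{Comparison with the original proof.}
Lemma~\ref{lem:path} is the argument for part~(i) in \cite{RW26}, phrased
with chords so that no coefficients have to be computed. The difference
lies in part~(ii). There, Russo and Wei use an exact expansion of $\Res_k$
along $P(k)$ \cite[Lemma~2.2]{RW26}. They split each local error into a
signed sum centered at the local mean and a correction, and prove a
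conditional moment bound for each piece \cite[Lemma~2.3]{RW26}. They then
compose each of the two bounds along the path, using a net of the sphere
for the first \cite[Lemma~2.4]{RW26}, and finish with a union bound over
both events and all prefixes. Here a single weight accounts for the vector
imbalance, the count imbalance and the overrides, and a single induction
handles all prefixes. The exact expansion, the centering, the two separate
tail bounds and the net are no longer needed.

\section{Applications}
\label{sec:applications}

The bounds in this section are those of \cite[Sections~3.2--4.2]{RW26}.
Throughout, $T\ge2$, $0<\delta<1$, and the inputs lie in the Euclidean unit
ball. The results of \cite{RW26} on sparse vectors and on convex bodies use
only the statement of Theorem~\ref{thm:main}, so we do not repeat them.

\subsection{Deterministic ordering}

The \emph{greedy} signer chooses each sign so that the new term has
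nonpositive inner product with the current signed sum.

\begin{corollary}[Greedy signer]
\label{cor:greedy}
With greedy signers, $\Res_{\max}\le10\sqrt T$ against adaptive
adversaries.
\end{corollary}

\begin{proof}
Each step increases the squared norm of the signed sum by at most one.
Hence $\norm{S_u}^2+q_u^2\le2m_u$, and the Euclidean weights satisfy
$w_u\le\sqrt{m_u}+1\le2\sqrt{m_u}$. An internal node at depth $\ell$ has
$m_u\le\lceil T/2^\ell\rceil\le2T/2^\ell$. By Lemma~\ref{lem:path},
$\Res_{\max}\le\sum_{\ell\ge0}2\sqrt{2T/2^\ell}\le10\sqrt T$.
\end{proof}

\subsection{Randomized ordering}

The only outside result that we need is \cite[Theorem~1]{Ade26}: there is
an online signer which, on every fixed stream of $m$ vectors in the
Euclidean unit ball of $\R^D$, runs in time $O(Dm)$ and produces a signed
sum of the form $G_1+G_2+G_3$, where the $G_i$ are possibly dependent
standard Gaussian vectors. By H\"older's inequality, this signer has scale
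$3$.

\begin{corollary}[Efficient ordering]
\label{cor:efficient}
With Aden-Ali's signer, Algorithm~\ref{alg:routing} runs in time
$O(dT\log T)$. For every oblivious input, with probability at least
$1-\delta$,
\[
 \Res_{\max}\le17h+9\sqrt{h\bigl(d+\log(1/\delta)\bigr)}.
\]
\end{corollary}

\begin{proof}
Take $\Sigma=3$ in \eqref{eq:part-two}. There are $h$ levels of internal
nodes, and the capacities on each level sum to at most $T$, which gives the
running time.
\end{proof}

Switching to greedy signers near the leaves, as Russo and Wei do, improves
the dependence on $d$.

\begin{corollary}[Dependence on the dimension]
\label{cor:dimension}
Let $d_*:=\min\{d,T\}$ and $\Lambda:=\log(2+T/d_*)$. There is an online
algorithm with running time $O(dT\log T)$ which, for every oblivious input,
achieves with probability at least $1-\delta$
\[
 \Res_{\max}\in O\Bigl(\min\Bigl\{\sqrt T,\;
 \Lambda+\sqrt{\Lambda\bigl(d_*+\log(1/\delta)\bigr)}\Bigr\}\Bigr).
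\]
\end{corollary}

\begin{proof}
If $d\ge T$, or if $\sqrt T$ is the smaller term, use
Corollary~\ref{cor:greedy}. Otherwise let
$j:=\lceil\log_2(T/d)\rceil\in O(\Lambda)$. Use Aden-Ali's signer at depths
less than $j$ and the greedy signer elsewhere. By \eqref{eq:direction} and
Lemma~\ref{lem:heaviest}, inequality \eqref{eq:all-directions} holds with
$j$ in place of $h$ when the maximum is restricted to $|P(k)|\le j$. The
same Gaussian average shows that, with probability at least $1-\delta$, all
these residuals have norm at most $3\sqrt{8j(4j+d+\log(1/\delta))}$.

For any other $k$, the path $P(k)$ has a node $u$ at depth $j$, with span
$[a,b]$ say, and
\[
 \Res_k=\bigl(c_u(k)-c_\rt(k)\bigr)+\bigl(\gamma(k)-c_u(k)\bigr).
\]
The first term is a convex combination of $\Res_a$ and $\Res_b$. Both were
bounded above, since $P(a)$ and $P(b)$ contain only strict ancestors of
$u$. The second term is a residual of the greedy subtree at $u$, whose
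capacity is at most $d$, so its norm is at most $10\sqrt d$ by
Corollary~\ref{cor:greedy}.
\end{proof}

\subsection{Coordinatewise ordering}

\begin{corollary}[Coordinatewise bound]
\label{cor:coordinates}
If all signers have scale $\Sigma\ge1$, then for every oblivious input,
with probability at least $1-\delta$,
\[
 \max_k\lVert\Res_k\rVert_\infty
 \le2\Sigma\sqrt{h\log(27^hT^2/\delta)}
 \in O\Bigl(\Sigma\bigl(\log T+\sqrt{\log T\cdot\log(1/\delta)}\bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
As observed in \cite{RW26}, at most $T^2$ coordinates $i$ have
$\sum_t|v_{t,i}|>1$, because
$\sum_i(\sum_t|v_{t,i}|)^2\le T\sum_t\norm{v_t}^2\le T^2$. In every other
coordinate, all residuals have absolute value at most one, whatever the
ordering. For each of the at most $T^2$ coordinates, apply
\eqref{eq:direction} with $z=e_i$. Lemma~\ref{lem:heaviest} with
$\lambda=s/(2h\Sigma^2)$ gives
$\Pb(M_h>s)\le27^he^{-s^2/(4h\Sigma^2)}$. This is $\delta/T^2$ when $s$ is
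the stated bound, and a union bound completes the proof.
\end{proof}

\end{document}
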